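\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\freq}{freq}

\title[Subshifts with prescribed partial rigidity rates]
{A short construction of low complexity subshifts with prescribed partial rigidity rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radi\'c proved that a minimal subshift of non-superlinear complexity can carry
$d$ ergodic measures whose partial rigidity rates are distinct and are attained
along one sequence. We give a short, self-contained proof, in which the rates
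can be any $d$ numbers in $(0,1)$. The subshift is assembled from typical words
of independent biased letters, and each rate is the probability that two such
letters agree.
\end{abstract}

\maketitle

\section{Introduction}

Partial rigidity asks that a fixed fraction of every set come back to that set
along some sequence of times. The concept goes back to Friedman \cite{Friedman}
and King \cite{King}. Given a measure preserving system $(X,\mathcal X,\mu,T)$,
a number $\delta>0$ is a \emph{constant of partial rigidity} along an increasing
sequence of integers $(t_k)_{k\in\N}$ if
\begin{equation}\label{eq:def}
 \liminf_{k\to\infty}\mu(A\cap T^{-t_k}A)\geq\delta\mu(A)
 \quad\text{for all }A\in\mathcal X.
\end{equation}
The supremum of these constants over all sequences is the \emph{partial rigidity
rate} $\delta_\mu$.

The difficulty in computing $\delta_\mu$ is that every sequence has to be taken
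into account. Donoso, Maass and Radi\'c \cite{DMR} found a formula for the rate
of an $\mathcal S$-adic subshift and evaluated it for several substitutions.
Taking products, they realized every number in $[0,1]$ as the rate of a system,
in general not ergodic. Radi\'c then constructed minimal subshifts with several
ergodic measures of different rates \cite{Radic}, and recently showed that the
rates of substitution subshifts are dense in $[0,1]$ \cite{RadicAdd}. We give an
elementary proof of the main theorem of \cite{Radic}, in the following stronger
form.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $\delta_0,\ldots,\delta_{d-1}\in(0,1)$. There is a minimal
subshift of non-superlinear complexity with exactly $d$ ergodic measures
$\mu_0,\ldots,\mu_{d-1}$, and these satisfy $\delta_{\mu_i}=\delta_i$ for every
$i$.

Furthermore, there is a single sequence along which, for every $i$, the number
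$\delta_i$ is a constant of partial rigidity for $\mu_i$.
\end{theorem}

Any choice of $\delta_0<\cdots<\delta_{d-1}$ gives \cite[Theorem~1.1]{Radic}.
The rates may also be chosen algebraically independent, as asked for in the
closing remark of that paper.

The proof in \cite{Radic} glues together $d$ substitutions whose rates were
computed in \cite{DMR}. It relies on recognizability \cite{BSTY}, a criterion for
counting ergodic measures \cite{BKK}, measure transfer between levels \cite{BHL}
and the rate formula of \cite{DMR}. The upper bound is then obtained by factoring
the directive sequence and following four families of words through the levels.

We replace the substitutions by words of independent letters, drawn from a finite
cyclic group with a law $\pi$. Two such letters agree with probability
$\delta=\sum_g\pi(g)^2$, \emph{whatever the distance between them}, and no value
of their difference is more likely than $0$. So no distance does better than
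distance one, and there is no optimization left to carry out. None of the results
just listed is needed. In Section~\ref{sec:construction} we build the subshift,
find its ergodic measures and prove the lower bound for the rates. In
Section~\ref{sec:computation} the upper bound is derived from one inequality.

Several ideas are borrowed. From \cite{Radic} we keep the plan of running $d$
constructions on disjoint alphabets and linking them through a summable
proportion of letters. The product of words is the one behind the generalized
Morse sequences of Keane \cite{Keane} and Martin \cite{Martin}. The role of the
event $x_0=x_t$ comes from the complete words of \cite{DMR}. Testing
\eqref{eq:def} on letters, and the classical device of dividing $t$ by the block
length, both appear in \cite{RadicAdd}. Correlations of random words at all
distances were estimated by Moon and Moser \cite{MM}, and a random choice at each
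stage of a construction is familiar from Ornstein's mixing rank one
transformations \cite{Ornstein}.

\section{Preliminaries and notation}

\subsection{Subshifts and invariant measures}

We let $\N=\{0,1,\ldots\}$ and index the letters of a word from $0$. For a finite
alphabet $\Lambda$, let $S$ be the left shift on $\Lambda^\Z$. A \emph{subshift}
is a nonempty closed set $X\subseteq\Lambda^\Z$ with $SX=X$. It is \emph{minimal}
when any word that occurs in one of its points occurs in all of them. It has
\emph{non-superlinear complexity} when $\liminf_n p_X(n)/n<\infty$, where
$p_X(n)$ counts the words of length $n$ that occur in $X$.

For a word $w$, we write $[w]=\{x\colon x_{[0,|w|)}=w\}$ and $\mu(w)=\mu([w])$.
The number of occurrences of $w$ in a word $V$ is $|V|_w$, and
$\freq(w,V)=|V|_w/|V|$. If $V_1,\ldots,V_r$ all have length $h$, then at most
$r|w|$ occurrences of $w$ in their concatenation cross a junction, so
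\begin{equation}\label{eq:concat}
 \Big|\freq(w,V_1\cdots V_r)-\frac1r\sum_{j=1}^r\freq(w,V_j)\Big|
 \leq\frac{|w|}{h}.
\end{equation}

From ergodic theory we use only Birkhoff's theorem, the fact that ergodic
measures are extreme among invariant probability measures, and the fact that
every invariant probability measure is an average of ergodic ones (see
\cite{Walters}).

\subsection{Random words}

Let $G=\Z/q\Z$. Empty sums are zero throughout.

\begin{lemma}\label{lem:words}
Let $\pi$ be a probability vector on $G$, let $\delta=\sum_g\pi(g)^2$ and let
$\varepsilon>0$. For every sufficiently large $L$ there is a word $u\in G^L$ such
that
\begin{align}
 \big|\freq(g,u)-\pi(g)\big|&\leq\varepsilon
   &&\text{for all }g\in G,\label{eq:u1}\\
 \#\{0\leq a<L-1\colon u_{a+1}=u_a\}&\geq(\delta-\varepsilon)L,\label{eq:u2}\\
 \sum_{0\leq a<L-k}\big(\one[u_{a+k}-u_a=g]-\delta\big)&\leq\varepsilon L
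   &&\text{for all }g\in G,\ k\geq1.\label{eq:u3}
\end{align}
\end{lemma}

\begin{proof}
Draw the letters of $u$ independently with law $\pi$. For $k\geq1$, the event
$u_{a+k}-u_a=g$ has probability $\sum_c\pi(c)\pi(c+g)$. This equals $\delta$ for
$g=0$, and is at most $\delta$ for every $g$ by the Cauchy--Schwarz inequality.
Hence, for $L\geq2/\varepsilon$, it is enough that each of the $qL$ sums
\[
 \sum_{0\leq a<L}\one[u_a=g],\qquad
 \sum_{0\leq a<L-k}\one[u_{a+k}-u_a=g]\qquad(g\in G,\ 1\leq k<L)
\]
be within $\varepsilon L/2$ of its mean.

Write one of these sums, minus its mean, as $\sum_aY_a$, where $Y_a$ is the
centered indicator. Then $|Y_a|\leq1$, and $Y_a$ is independent of the family of
all $Y_b$ with $b\notin\{a,a\pm k\}$ (take $k=0$ for sums of the first kind).
Thus $\E(Y_{a_1}Y_{a_2}Y_{a_3}Y_{a_4})=0$ unless each of the four indices differs
from another of them by $0$ or $\pm k$. Such indices form at most two linked
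groups, each determined by one of its members up to boundedly many choices.
Therefore $\E(\sum_aY_a)^4=O(L^2)$, with an absolute constant. By Markov's
inequality, $|\sum_aY_a|>\varepsilon L/2$ has probability
$O(\varepsilon^{-4}L^{-2})$. The total over the $qL$ sums is less than $1$ when
$L$ is large.
\end{proof}

\section{The construction and lower bound for the rates}\label{sec:construction}

Fix $\delta_0,\ldots,\delta_{d-1}\in(0,1)$ and an integer $q$ with
$1/q\leq\min_i\delta_i$. Define $\lambda_i\in[0,1)$ and a probability vector
$\pi_i$ on $G=\Z/q\Z$ by
\[
 \delta_i=\lambda_i^2+\frac{1-\lambda_i^2}{q},\qquad
 \pi_i(g)=\lambda_i\one[g=0]+\frac{1-\lambda_i}{q}.
\]
Then $\sum_g\pi_i(g)^2=\delta_i$. Let $\varepsilon_n=2^{-n-3}$, so that
$\sum_{m\geq n}\varepsilon_m=2\varepsilon_n$. For each $n\in\N$, take
$L_n\geq dq/\varepsilon_n$ so large that, for every $i$, Lemma~\ref{lem:words}
applied to $\pi_i$ and $\varepsilon_n$ gives a word $u^{n,i}\in G^{L_n}$.

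The alphabet is $\Lambda=G\times\{0,\ldots,d-1\}$, and the letter $(g,i)$ has
\emph{type} $i$. For a word $W$ over $\Lambda$ and $g\in G$, the word $W+g$ is
obtained by adding $g$ to the first coordinate of every letter. For $u\in G^L$,
set
\[
 W\times u=(W+u_0)(W+u_1)\cdots(W+u_{L-1}).
\]
Define words $B^{n,i}$ by
\begin{equation}\label{eq:blocks}
 B^{0,i}=(0,i),\qquad B^{n+1,i}=(B^{n,i}\times u^{n,i})\,P_n,
\end{equation}
where $P_n$ is the concatenation, in any order, of the $dq$ words $B^{n,j}+g$
with $(g,j)\in\Lambda$. We call $B^{n,j}+g$ an \emph{$n$-block of type $j$}. All
$n$-blocks have the same length $h_n$, with $h_0=1$ and $h_{n+1}=(L_n+dq)h_n$. In
particular $h_n\geq2^n$.

Adding $g$ permutes the $n$-blocks and preserves their types. So an $(n+1)$-block
of type $i$ consists of $L_n$ $n$-blocks of type $i$, followed by all the
$n$-blocks in some order. Since $dq\leq\varepsilon_nL_n$ and
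$\prod_{m\geq n}(1-\varepsilon_m)\geq1-2\varepsilon_n$, we get for all $m>n$:
\begin{itemize}
\item[(B1)] every $n$-block occurs in every $m$-block;
\item[(B2)] an $m$-block of type $i$ is a concatenation of $n$-blocks, of which a
proportion at least $1-2\varepsilon_n$ have type $i$.
\end{itemize}

Let $X$ be the set of $x\in\Lambda^\Z$ all of whose finite subwords occur in
blocks. It is closed and shift invariant, and it is nonempty by compactness. By
(B1) and (B2), for every $n$, each word of $X$ occurs in a concatenation of
$n$-blocks.

\begin{lemma}\label{lem:minimal}
The subshift $X$ is minimal, and $p_X(h_n)\leq(dq)^2h_n$ for every $n$.
\end{lemma}

\begin{proof}
A word of $X$ occurs in an $n$-block for some $n$, hence in every $(n+1)$-block.
Each word of $X$ of length $2h_{n+1}$ contains a whole $(n+1)$-block, so $X$ is
minimal. A word of $X$ of length $h_n$ is determined by an ordered pair of
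$n$-blocks and a starting position in the first of them.
\end{proof}

\begin{proposition}\label{prop:measures}
The subshift $X$ has exactly $d$ ergodic measures $\mu_0,\ldots,\mu_{d-1}$. For
every word $w$ and every $g\in G$,
\begin{equation}\label{eq:freq}
 \mu_i(w)=\lim_{n\to\infty}\freq(w,B^{n,i}+g).
\end{equation}
\end{proposition}

\begin{proof}
Fix $i$ and $w$. Put $f_n(g)=\freq(w,B^{n,i}+g)$, and let $\bar f_n$ be the
average of $f_n$ over $G$. By \eqref{eq:blocks}, \eqref{eq:concat} and
\eqref{eq:u1},
\[
 f_{n+1}(g)=\sum_{c\in G}\pi_i(c)f_n(g+c)+O(2^{-n})
 =\lambda_if_n(g)+(1-\lambda_i)\bar f_n+O(2^{-n}),
\]
with constants depending only on $q$ and $|w|$. Averaging over $g$ gives
$\bar f_{n+1}=\bar f_n+O(2^{-n})$, so $\bar f_n$ converges. Subtracting gives
\[
 f_{n+1}(g)-\bar f_{n+1}=\lambda_i\big(f_n(g)-\bar f_n\big)+O(2^{-n}),
\]
so $f_n(g)-\bar f_n\to0$, because $\lambda_i<1$. Hence the limit in
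\eqref{eq:freq} exists and does not depend on $g$. These limits satisfy
$\sum_{c\in\Lambda}\mu_i(c)=1$ and
$\sum_{c\in\Lambda}\mu_i(wc)=\sum_{c\in\Lambda}\mu_i(cw)=\mu_i(w)$, and they
vanish on words that occur in no block. They therefore define an invariant
probability measure $\mu_i$ on $X$.

Let $\mu$ be an ergodic measure on $X$. By Birkhoff's theorem there is $x\in X$
with $\freq(w,x_{[0,N)})\to\mu(w)$ for all $w$. For $n\geq1$, the word
$x_{[0,(n+1)h_n)}$ contains $n$ consecutive $n$-blocks. Let $\alpha_{n,i}$ be the
proportion of them that have type $i$. By \eqref{eq:concat} and \eqref{eq:freq},
\[
 \mu(w)=\lim_{n\to\infty}\sum_i\alpha_{n,i}\,\mu_i(w)\quad\text{for all }w.
\]
Passing to a subsequence along which every $\alpha_{n,i}$ converges, we see that
$\mu$ is a convex combination of the $\mu_i$. Being extreme, it is one of them.

Finally, let $C_i$ be the set of $x\in X$ such that $x_0$ has type $i$. By (B2)
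with $n=0$ we have $\mu_i(C_i)\geq3/4$, and so $\mu_j(C_i)\leq1/4$ for $j\neq i$.
Thus the $\mu_i$ are distinct. Since $\mu_i$ is an average of ergodic measures,
some ergodic measure gives $C_i$ mass at least $3/4$. By the previous paragraph,
that measure can only be $\mu_i$.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $i$ and every Borel set $A\subseteq X$,
\[
 \liminf_{n\to\infty}\mu_i(A\cap S^{-h_n}A)\geq\delta_i\,\mu_i(A).
\]
\end{proposition}

\begin{proof}
First let $A=[w]$, and put $M_n=\min_g|B^{n,i}+g|_w$. By \eqref{eq:freq},
$M_n/h_n\to\mu_i(w)$. Fix $n$, and call a position $j$ of a word a \emph{return}
if $w$ occurs in that word both at $j$ and at $j+h_n$.

By \eqref{eq:u2}, an $(n+1)$-block of type $i$ contains at least
$(\delta_i-\varepsilon_n)L_n$ $n$-blocks of type $i$ that are immediately
followed by a copy of themselves. Each of these contributes at least $M_n$
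returns. By (B2), for $m>n+1$ the word $B^{m,i}$ contains at least
$(1-\varepsilon_n)h_m/h_{n+1}$ disjoint $(n+1)$-blocks of type $i$. Divide the
number of returns in $B^{m,i}$ by $h_m$ and let $m\to\infty$. Applying
\eqref{eq:freq} to words of length $h_n+|w|$, we obtain
\[
 \mu_i([w]\cap S^{-h_n}[w])\geq
 (1-\varepsilon_n)(\delta_i-\varepsilon_n)\,\frac{L_n}{L_n+dq}\,\frac{M_n}{h_n}.
\]
The right side tends to $\delta_i\mu_i(w)$, as required.

The quantity $\mu_i(A\cap S^{-h_n}A)$ is superadditive over disjoint unions and
does not change when $A$ is shifted, so the conclusion holds for all clopen sets.
This quantity changes by at most $2\mu_i(A\triangle A')$ when $A$ is replaced by
$A'$. As clopen sets approximate Borel sets in measure, the conclusion holds in
general.
\end{proof}

\section{Computation of the rates}\label{sec:computation}

\subsection{A recurrence for coincidences}

Fix $i$ and an integer $t\geq1$. For a word $V$ over $\Lambda$, we compare the
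number of equal letters at distance $t$ with the proportion $\delta_i$ by setting
\[
 E_t(V)=\sum_{0\leq j<|V|-t}\big(\one[V_j=V_{j+t}]-\delta_i\big).
\]

\begin{lemma}\label{lem:recurrence}
For every $n\in\N$,
\[
 E_t(B^{n+1,i})\leq L_nE_t(B^{n,i})+2\varepsilon_nh_{n+1}.
\]
\end{lemma}

\begin{proof}
Write $W=B^{n,i}$, $u=u^{n,i}$, $h=h_n$ and $L=L_n$. For $0\leq r<h$, define
$k=k(r)$ and $s=s(r)$ by $r+t=kh+s$ with $0\leq s<h$. If $j=ah+r$, then
$j+t=(a+k)h+s$. Hence
\[
 E_t(W\times u)=\sum_{r=0}^{h-1}\ \sum_{0\leq a<L-k}
 \big(\one[W_r+u_a=W_s+u_{a+k}]-\delta_i\big).
\]
If $r<h-t$, then $k=0$ and the inner sum is $L(\one[W_r=W_{r+t}]-\delta_i)$.
These values of $r$ contribute $LE_t(W)$ in total.

For the other values of $r$ we have $k\geq1$. If $W_r$ and $W_s$ have different
types, the indicators vanish and the inner sum is at most $0$. Otherwise
$W_r=W_s+g$ for some $g\in G$. The condition in the indicator then reads
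$u_{a+k}-u_a=g$, and the inner sum is at most $\varepsilon_nL$ by \eqref{eq:u3}.

Thus $E_t(W\times u)\leq LE_t(W)+\varepsilon_nLh$. Appending $P_n$ adds at most
$dqh\leq\varepsilon_nLh$ terms to the sum, each at most $1$. Since
$Lh\leq h_{n+1}$, the lemma follows.
\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
If $t\geq h_n$, then $\mu_i\{x\colon x_0=x_t\}\leq\delta_i+4\varepsilon_n$.
Consequently, $\delta_{\mu_i}\leq\delta_i$.
\end{proposition}

\begin{proof}
As $t\geq h_n$, the sum defining $E_t(B^{n,i})$ is empty. Using
Lemma~\ref{lem:recurrence} and $L_mh_m\leq h_{m+1}$, induction on $m\geq n$ gives
\[
 E_t(B^{m,i})\leq2(\varepsilon_n+\cdots+\varepsilon_{m-1})h_m
 \leq4\varepsilon_nh_m.
\]
By \eqref{eq:freq}, applied to words of length $t+1$, the ratio
$E_t(B^{m,i})/h_m$ tends to $\mu_i\{x\colon x_0=x_t\}-\delta_i$. This proves the
first assertion.

Now let $\delta$ be a constant of partial rigidity for $\mu_i$ along any
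increasing sequence $(t_k)_{k\in\N}$. Summing \eqref{eq:def} over the sets
$A=[c]$ with $c\in\Lambda$, and using $t_k\to\infty$, we get
\[
 \delta\leq\liminf_{k\to\infty}\mu_i\{x\colon x_0=x_{t_k}\}\leq\delta_i.\qedhere
\]
\end{proof}

\subsection{The system with prescribed rates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:minimal}, $X$ is minimal and has non-superlinear complexity. By
Proposition~\ref{prop:measures}, it has exactly $d$ ergodic measures
$\mu_0,\ldots,\mu_{d-1}$. Proposition~\ref{prop:lower} shows that $\delta_i$ is a
constant of partial rigidity for $\mu_i$ along $(h_n)_{n\in\N}$, a sequence that
does not depend on $i$. Together with Proposition~\ref{prop:upper}, this gives
$\delta_{\mu_i}=\delta_i$.
\end{proof}

\begin{remark*}
When all the $\delta_i$ are at least $1/2$, one can take $q=2$, and the alphabet
has $2d$ letters as in \cite{Radic}.

The examples of \cite{Radic} are explicit. Although the theorem does not require
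it, our words can also be given by a formula, of the kind studied in \cite{MRS}.
Split $[0,1)$ into intervals $I_g$ of length $\pi(g)$, let $L$ be prime, and put
$u_a=g$ when the fractional part of $a^3/L$ lies in $I_g$. Weil's bound and
completion \cite[Chapters 11 and 12]{IK} give
$\sum_{0\leq a<N}\exp(2\pi\mathrm iF(a)/L)=O(\sqrt L\log L)$ for all $N\leq L$
and all integer polynomials $F$ of degree $2$ or $3$ modulo $L$. For fixed
integers $(m,m')\neq(0,0)$ and large $L$, this applies to
$F(a)=ma^3+m'(a+k)^3$ for every $1\leq k<L$. By Weyl's criterion, the points
$(a^3/L,(a+k)^3/L)$ with $0\leq a<L-k$ equidistribute modulo $1$ as
$L\to\infty$, uniformly in $1\leq k\leq(1-\varepsilon)L$. For larger $k$,
inequality \eqref{eq:u3} is trivial. So $u$ satisfies
\eqref{eq:u1}--\eqref{eq:u3} for all large primes $L$, which is all that the
construction uses.
\end{remark*}

\end{document}
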